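\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Colliding Vector Sites and Commutativity\\ of the Characteristic Polynomial\\ of the Elliptic Gaudin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rubtsov, Silantyev and Talalaev that the coefficients of the quantum characteristic polynomial of the dynamical elliptic $\gln$ Gaudin model commute. We add $n$ sites carrying the vector representation, let them collide, and compute one residue in two ways. The only result quoted is the classical dynamical Yang--Baxter equation. Since no quantum group is involved, the proof applies to every solution of the classical $rLL$-relations, including those for which the statement was left as a conjecture.
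\end{abstract}

\section{Introduction}

The Gaudin model is a meeting point of integrable spin chains and the geometric Langlands correspondence. For $\gln$ its Hamiltonians are collected in one differential operator, the quantum characteristic polynomial
\[
Q(u)=\det\big(\partial_u-\wh D_\lambda+\cL(u;\lambda)\big).
\]
The main result of Rubtsov, Silantyev and Talalaev \cite[Subsections~3.1, 3.2]{RST} is that, in the dynamical elliptic case, the coefficients of $Q$ commute modulo the Cartan elements. The elliptic Bethe algebra of~\cite{ThV} rests on this theorem.

The proof in \cite{RST}, which is the only one we know for general $n$, follows Talalaev's treatment of the rational case~\cite{T}. It lifts $\cL$ to an $L$-operator of Felder's elliptic quantum group, fuses $R$-matrices to get commuting transfer matrices (cf.~\cite{FV}), and extracts $Q$ as a term of order $\hbar^n$. The lift is a separate problem. For the Gaudin model it comes from the small elliptic quantum group of~\cite{TV}. For general half-currents and $n\ge3$ it was not available, and commutativity was conjectured. In the rational case there is also a proof through the centre of the affine algebra at the critical level \cite{FFR,CM}.

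Our proof needs no lift, no quantum $R$-matrix and no affine algebra. Adding a vector site at a point $z$ creates simple poles in the coefficients of $Q$, and the residues obey a recursion governed by the quadratic Hamiltonian of that site. Suppose that a commutator with $Q$ has order $d$ in $\partial_u$. When $n$ sites collide, the recursion says that its subleading coefficient has residue $n$ times the leading one. On the determinant representation the same sites merely conjugate $Q$ by a theta function, which gives $d$ in place of $n$. As $d<n$, the commutator vanishes.

Several ideas come from earlier work. The closest is that of Mukhin, Tarasov and Varchenko~\cite{MTV}. They prove that on vector sites the quadratic rational Hamiltonians generate the higher ones, and suggest studying the latter as limits of functions of the former; see also~\cite{Ryb}. Their proof takes commutativity as known and uses completeness of the Bethe ansatz. Auxiliary points appear in~\cite{FFR}. Our recursion is an operator form of the no-monodromy condition at a vector site (cf.~\cite{FRU}), and a Gaudin analogue of the fusion relations at the inhomogeneities used in~\cite{MN}. Its proof is suggested by the relation between $Q$ and the Knizhnik--Zamolodchikov equation found by Chervov and Talalaev~\cite{CT}. The Manin property of Gaudin $L$-operators is due to \cite{ChF,RST}; we verify it directly.

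The plan is the following. Subsections~\ref{s:rLL} and~\ref{s:manin} introduce $L$-operators and their characteristic polynomials. Subsection~\ref{s:pole} derives the recursion, Subsection~\ref{s:coll} describes the collision, and Subsection~\ref{s:main} proves the main theorem. In Subsection~\ref{s:gaudin} we apply it to the Gaudin model and to the conjecture. For completeness, Subsection~\ref{s:quantum} gives a condensed form of the known fusion proof of the quantum group theorem of \cite[Subsection~2.3]{RST}. Nothing else depends on that subsection.

\section{Classical elliptic $L$-operators and commutative families}

Fix $\tau$ with $\operatorname{Im}\tau>0$. Let $\theta$ be the odd Jacobi theta function of the lattice $\mathbb Z+\tau\mathbb Z$, normalized by $\theta'(0)=1$, and put
\[
\zeta(x)=\frac{\theta'(x)}{\theta(x)}=\frac1x+O(x),\qquad
\lambda_{ij}=\lambda_i-\lambda_j,\qquad
\Delta=\prod_{i<j}\theta(\lambda_{ij}).
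\]
Let $V=\mathbb C^n$, with basis $e_i$ and matrix units $E_{ij}$, and let $P$ be the flip of $V\otimes V$. Superscripts in parentheses indicate tensor factors. We write $\partial_k=\partial/\partial\lambda_k$ and $\wh D_\lambda=\sum_kE_{kk}\partial_k$.

Let $\mathfrak R_0$ be a unital complex algebra with commuting elements $h_1,\dots,h_n$. Let $\mathbb A_n$ be the field $\mathbb C((\lambda_1,\dots,\lambda_n))$, or the field of meromorphic functions of $\lambda$. Put $\cA_n=\mathfrak R_0\otimes\mathbb A_n[\partial_\lambda]$ and $\cA_n\mathfrak h=\sum_k\cA_nh_k$.

The argument is local in the spectral parameters. We expand at a regular point of the $L$-operator, which we translate to $0$. Thus a \emph{function} of $u,v,z_1,z_2,\dots$ means a formal power series divided by a product of differences of these variables. It has \emph{no pole} at $u=z$ if its Laurent expansion in $u-z$ has no negative powers. This is equivalent to saying that $u-z$ can be cancelled from the denominator. For meromorphic $L$-operators, the resulting identities extend to all $u,v$ by analytic continuation.

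\subsection{Dynamical $rLL$-relations}\label{s:rLL}

We use Felder's classical $r$-matrix in the form
\begin{equation}\label{r}
r(x)=\zeta(x)\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}\Big(\zeta(\lambda_{ij})E_{ii}\otimes E_{jj}
+\frac{\theta(x-\lambda_{ij})}{\theta(x)\theta(-\lambda_{ij})}E_{ij}\otimes E_{ji}\Big).
\end{equation}
Write $r(x)=P/x+r^\circ(x)$. Then $r^\circ$ is regular at $0$. The operator $r^\circ(0)$ kills $e_i\otimes e_i$ and sends $e_i\otimes e_j$ to $\zeta(\lambda_{ij})(e_i\otimes e_j+e_j\otimes e_i)$ for $i\ne j$. Hence
\begin{equation}\label{r0}
(1-P)\,r^\circ(x)=O(x).
\end{equation}
One also reads off from \eqref{r} that $r$ commutes with $E_{kk}^{(1)}+E_{kk}^{(2)}$ and that
\begin{gather}
r^{(21)}(-x)=-r^{(12)}(x),\qquad
\sum_k\frac{\partial r}{\partial\lambda_k}=0,\qquad
\sum_k\frac{\partial r}{\partial\lambda_k}\big(E_{kk}^{(1)}+E_{kk}^{(2)}\big)=0,\label{rsym}\\
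\tr_2r(x)=\zeta(x)+\sum_iE_{ii}\frac{\partial\log\Delta}{\partial\lambda_i}.\label{rtr}
\end{gather}

Let $\cL(u)$ be an $n\times n$ matrix of functions with values in $\mathfrak R_0\otimes\mathbb A_n$, and put $\ell(u)=\cL(u)-\wh D_\lambda$. We call $\cL$ a \emph{classical $L$-operator} with Cartan elements $h_k$ if $[E_{kk}+h_k,\cL(u)]=0$ for all $k$ and
\begin{equation}\label{rLL}
\big[\ell^{(1)}(u),\ell^{(2)}(v)\big]=\big[\ell^{(1)}(u)+\ell^{(2)}(v),r(u-v)\big]
+\sum_k\frac{\partial r(u-v)}{\partial\lambda_k}\,h_k .
\end{equation}
By \eqref{rsym}, $\wh D_\lambda^{(1)}+\wh D_\lambda^{(2)}$ commutes with $r$. So $\ell$ may be replaced by $\cL$ on the right, which gives the $rLL$-relation as written in~\cite{RST}.

The one result we quote is the classical dynamical Yang--Baxter equation~\cite{F1,F2}. With $r^{(ab)}=r^{(ab)}(u_a-u_b)$ it reads
\begin{multline}\label{CDYBE}
[r^{(12)},r^{(13)}]+[r^{(12)},r^{(23)}]+[r^{(13)},r^{(23)}]\\
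=\sum_k\Big(E^{(1)}_{kk}\frac{\partial r^{(23)}}{\partial\lambda_k}
-E^{(2)}_{kk}\frac{\partial r^{(13)}}{\partial\lambda_k}
+E^{(3)}_{kk}\frac{\partial r^{(12)}}{\partial\lambda_k}\Big).
\end{multline}
It says that $r(u-z)$ is a classical $L$-operator over $\End V$ with Cartan elements $E_{kk}$.

Relation \eqref{rLL} equates $[\cL^{(1)}(u),\cL^{(2)}(v)]$ to an expression linear in $(\cL,h)$. Therefore the sum of classical $L$-operators over two algebras is a classical $L$-operator over their tensor product, and the Cartan elements add. In particular we can always \emph{add a vector site} at a new variable $z$, that is, replace $\cL(u)$ by $\cL^{(0)}(u)+r^{(01)}(u-z)$. Here $0$ labels the matrix space and $1$ labels the site.

\subsection{Manin property and characteristic polynomial}\label{s:manin}

Put $\cM=\partial_u+\ell(u)$. The \emph{characteristic polynomial} of $\cL$ is the column determinant
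\begin{equation}\label{Q}
Q(u)=\sum_{\sigma\in S_n}(-1)^\sigma\cM_{\sigma(1)1}\cdots\cM_{\sigma(n)n}
=\sum_{m=0}^ns_m(u)\,\partial_u^{\,n-m},\qquad s_0=1.
\end{equation}
Since $[h_k,\cM_{ij}]=(\delta_{kj}-\delta_{ki})\cM_{ij}$, every term of the determinant commutes with $h_k$. Thus
\begin{equation}\label{hQ}
[h_k,s_m(u)]=0.
\end{equation}
Let $\Lambda$ be the Grassmann algebra on $\psi_1,\dots,\psi_n$, which commute with the entries of $\cM$. Put $\Psi_j=\sum_i\psi_i\cM_{ij}$, so that $\Psi_1\cdots\Psi_n=\psi_1\cdots\psi_n\,Q(u)$.

\begin{lemma}\label{manin}
The matrix $\cM$ is a Manin matrix: $\Psi_j\Psi_l+\Psi_l\Psi_j=0$ for all $j,l$.
\end{lemma}

\begin{proof}
We have $\Psi_j\Psi_l+\Psi_l\Psi_j=\sum_{i,k}\psi_i\psi_k[\cM_{ij},\cM_{kl}]$. So it suffices to show that $A[\cM^{(1)},\cM^{(2)}]=0$, where $A=1-P$.

Put $x=u-v$ and multiply \eqref{rLL} on the left by $A$. By \eqref{r0}, $Ar=-A/x+O(x)$, so the term containing $h_k$ becomes $O(x)$. Write
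\[
\ell^{(1)}(u)+\ell^{(2)}(v)=S+x\,\ell'^{(1)}(v)+O(x^2),\qquad S=\ell^{(1)}(v)+\ell^{(2)}(v).
\]
As $S$ commutes with $A$, we have $A[S,r]=[S,Ar]=O(x)$. At $x=0$ we are left with
\[
A[\ell^{(1)},\ell^{(2)}]=A[\ell'^{(1)},P]=A\big(\ell'^{(1)}-\ell'^{(2)}\big),
\]
which is the required identity.
\end{proof}

\subsection{The pole at a vector site}\label{s:pole}

Let $W$ be a left $\cA_n$-module. Let $\cL$ be a classical $L$-operator which may depend on other variables, but not on $z$. Add a vector site at $z$ and mark the resulting objects with a tilde. Put $x=u-z$, and write the characteristic polynomial with the derivatives on the left:
\[
\wt Q(u)=\sum_{i\ge0}\partial_u^{\,i}\circ q_i(u).
\]
Its coefficients act on $V\otimes W$, and so does the \emph{Hamiltonian of the site}, $H=\ell^{(1)}(z)$.

\begin{proposition}\label{pole}
The poles at $u=z$ are at most simple, $q_i=\alpha_i/x+\beta_i+O(x)$, and
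\begin{equation}\label{rec}
\alpha_{i-1}=\beta_i-\alpha_iH\qquad(i\ge0,\ \alpha_{-1}=0).
\end{equation}
\end{proposition}

\begin{proof}
We act on Laurent series in $x$ with values in $\Lambda\otimes V\otimes W$. Define
\[
\mu(\omega\otimes e_l\otimes w)=\psi_l\omega\otimes w,\qquad
\eta_j(\omega\otimes w)=\omega\otimes e_j\otimes w.
\]
The decomposition $r=P/x+r^\circ$ gives
\[
\wt\Psi_j=\Psi_j+x^{-1}\eta_j\mu+r_j^\circ,
\]
where $r^\circ_j$ is regular and $\mu r_j^\circ=O(x)$ by \eqref{r0}. Also $\mu\eta_j=\psi_j$ and $\mu\Psi_j=-\Psi_j\mu$.

Let $\cF$ be the space of regular series $f$ with $\mu f=O(x)$. \emph{Each $\wt\Psi_j$ preserves $\cF$.} Indeed, if $f$ and $g$ are regular and $\mu f=xg$, then $\wt\Psi_jf=\Psi_jf+\eta_jg+r_j^\circ f$ is regular, and
\[
\mu\wt\Psi_jf=-\Psi_j(xg)+\psi_jg+O(x)=-x\Psi_jg+O(x).
\]
Every series $O(x)$ lies in $\cF$, so $\wt Q\circ x$ sends regular series to regular series. Applying it successively to $y,xy,x^2y,\dots$, with $y\in V\otimes W$, shows that its coefficients are regular. Hence all $xq_i$ are regular.

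Now take $y=e_j\otimes w$ and $f=y/x-\ell^{(1)}(u)y$. Identify the degree one part of $\Lambda$ with the matrix space $0$, and put $\xi=e_j\otimes e_j\otimes w$. Using $r\xi=\zeta(x)\xi$ and $P\ell^{(1)}\xi=\ell^{(0)}\xi$, we get
\[
\wt\Psi_jf=\big(\cM^{(0)}+r\big)\Big(\frac1x-\cM^{(1)}\Big)\xi
=\Big(\frac{\zeta(x)}x-\frac1{x^2}\Big)\xi-r^\circ\ell^{(1)}\xi-\cM^{(0)}\cM^{(1)}\xi .
\]
All three terms are regular and lie in $\cF$: the first because $\mu\xi=0$, the second by \eqref{r0}, and the third because $\mu\cM^{(0)}\cM^{(1)}\xi=-\Psi_j^2w=0$. By Lemma~\ref{manin} we may move $\wt\Psi_j$ to the right end of $\wt\Psi_1\cdots\wt\Psi_n$. Therefore $\wt Qf$ is regular.

Since $f=y/x-Hy+O(x)$, the polar part of $\wt Qf$ is
\[
\sum_i\partial_x^{\,i}\Big(\frac{\alpha_iy}{x^2}+\frac{(\beta_i-\alpha_iH)y}{x}\Big)
=\sum_i(\beta_i-\alpha_iH-\alpha_{i-1})\,y\;\partial_x^{\,i}\Big(\frac1x\Big).
\]
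It vanishes, and the vectors $y$ span $V\otimes W$. This proves \eqref{rec}.
\end{proof}

\subsection{Quadratic Hamiltonians and collision of sites}\label{s:coll}

Fix a classical $L$-operator $\cL(u)$ and add vector sites at $z_1,\dots,z_N$. We obtain
\[
\ell_N(u)=\ell^{(0)}(u)+\sum_{a=1}^Nr^{(0a)}(u-z_a),\qquad
h_{k,N}=h_k+\sum_{a=1}^NE^{(a)}_{kk},
\]
with entries acting on $W_N=V^{\otimes N}\otimes W$. Let $Q_N(u)$ be the characteristic polynomial. Regarding site $a$ as the one added last, we can apply Proposition~\ref{pole} at $z_a$, with the Hamiltonian
\[
H_{a,N}=\ell^{(a)}(z_a)+\sum_{b\ne a}r^{(ab)}(z_a-z_b).
\]
Both $Q_N$ and $H_{a,N}$ commute with the $h_{k,N}$. So they preserve the subspace
\[
W_N^0=\{w\in W_N\mid h_{1,N}w=\dots=h_{n,N}w\}.
\]
The next lemma is the usual commutativity of the quadratic Hamiltonians.

\begin{lemma}\label{quad}
On $W_N^0$ we have $[H_{a,N},H_{b,N}]=0$.
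\end{lemma}

\begin{proof}
Let $a\ne b$. Form $\check\ell$ and $\check h_k$ using all the sites except $a$ and $b$, and put $r=r^{(ab)}(z_a-z_b)$. By skew-symmetry, $H_{a,N}=\check\ell^{(a)}(z_a)+r$ and $H_{b,N}=\check\ell^{(b)}(z_b)-r$. By \eqref{rLL} their commutator is $\sum_k(\partial r/\partial\lambda_k)\check h_k$. The last identity in \eqref{rsym} lets us replace $\check h_k$ by $h_{k,N}$, and the middle one shows that the result vanishes on $W_N^0$.
\end{proof}

Now add $n$ more sites, and let a bar denote the substitution $z_{N+1}=\dots=z_{N+n}=z$. Let $\varepsilon$ be a nonzero totally antisymmetric tensor in the new factors, and define
\[
\iota\colon W_N\to W_{N+n},\qquad \iota(w)=\varepsilon\otimes\Delta w.
\]
This map is injective. It raises each Cartan element by $1$, so it sends $W_N^0$ into $W^0_{N+n}$.

\begin{lemma}\label{coll}
We have
\[
\overline{Q}_{N+n}(u)\,\iota=\iota\,\theta(u-z)^{-1}Q_N(u)\,\theta(u-z),\qquad
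\overline{H}_{1,N+n}\,\iota=\iota\,\big(H_{1,N}+\zeta(z_1-z)\big),
\]
where $N\ge1$ in the second formula.
\end{lemma}

\begin{proof}
For $X\in\End V$ we have $\sum_{a>N}X^{(a)}\varepsilon=(\tr X)\varepsilon$. So on $\varepsilon$ the new sites add $\tr_2r(u-z)$ to $\ell_N(u)$. The $\lambda$-dependent term of \eqref{rtr} cancels when $-\wh D_\lambda$ is moved past $\Delta$. Hence $\overline\ell_{N+n}(u)\,\iota=\iota\,(\ell_N(u)+\zeta(u-z))$. The first formula follows, because $\partial_u+\zeta(u-z)=\theta(u-z)^{-1}\circ\partial_u\circ\theta(u-z)$. The second is the same computation with site $1$ as the matrix space.
\end{proof}

This is the classical counterpart of the formula for the top exterior power in \cite[Section~3]{FV}.

\subsection{The commutative family}\label{s:main}

\begin{theorem}\label{main}
For every classical $L$-operator, the functions $s_m(u)$ defined by \eqref{Q} commute with the Cartan elements, and
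\[
[s_m(u),s_l(v)]=0\quad\bmod\ \sum_{i,j}\cA_n(h_i-h_j).
\]
In particular they commute modulo $\cA_n\mathfrak h$.
\end{theorem}

\begin{proof}
The first statement is \eqref{hQ}. For the second, restrict all operators to the spaces $W_N^0$. Let $(C_N)$ be either the family $(H_{1,N})_{N\ge1}$ or the family $(Q_N(v))_{N\ge0}$. We claim:
\begin{itemize}
\item[$(*)$] \emph{if $[C_N,H_{a,N}]=0$ for all $N$ and $a$, then $[C_N,Q_N(u)]=0$ for all $N$.}
\end{itemize}

Put $K_N=[C_N,Q_N(u)]$. Its order in $\partial_u$ is less than $n$, because $Q_N(u)$ is monic and $C_N$ does not involve $u$. Suppose that some $K_N$ is nonzero, and choose $N$ for which its order $d$ is largest. Write
\[
K_N=\sum_{i\le d}\partial_u^{\,i}\circ c_i,\qquad
K_{N+n}=\sum_{i\le d}\partial_u^{\,i}\circ p_i,
\]
with $c_d\ne0$ and $c_{-1}=p_{-1}=0$.

Take a new site $a>N$, and commute $C_{N+n}$ with the relations \eqref{rec} at $z_a$. Since $C_{N+n}$ commutes with $H_{a,N+n}$, the $p_i$ have at most simple poles at $u=z_a$ and their Laurent coefficients again satisfy \eqref{rec}. For $i=d+1$ this says that $p_d$ has no pole at $u=z_a$. For $i=d$ it then says that the residue of $p_{d-1}$ is $p_d|_{u=z_a}$. Hence
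\[
p_{d-1}-\sum_{a=N+1}^{N+n}\frac{p_d}{u-z_a}
\]
can be written without the denominators $u-z_a$, $a>N$. It has no denominators $z_a-z_b$ with $a,b>N$ either, as these occur in neither $C_{N+n}$ nor $Q_{N+n}(u)$. So we can let the new sites collide, and
\begin{equation}\label{resn}
\overline p_{d-1}-\frac{n}{u-z}\,\overline p_d\quad\text{has no pole at }u=z.
\end{equation}

On the other hand, for both families Lemma~\ref{coll} gives $\overline K_{N+n}\iota=\iota\,g^{-1}K_Ng$ with $g=\theta(u-z)\theta(v-z)$. Put $\wh c_i=\theta(v-z)^{-1}c_i\,\theta(v-z)$; for the first family this is just $c_i$. Comparing the two top coefficients, we find
\begin{equation}\label{resd}
\overline p_d\,\iota=\iota\,\wh c_d,\qquad
\overline p_{d-1}\,\iota=\iota\,\big(\wh c_{d-1}+d\,\zeta(u-z)\,\wh c_d\big).
\end{equation}
The $\wh c_i$ have no pole at $u=z$. Thus \eqref{resn} and \eqref{resd} give $(d-n)\,\wh c_d|_{u=z}=0$, whence $c_d|_{u=z}=0$. But $c_d$ does not involve the variable $z$, so $c_d=0$. This contradiction proves~$(*)$.

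By Lemma~\ref{quad}, the first family satisfies the hypothesis of $(*)$. So $Q_N$ commutes with $H_{1,N}$ and, by renumbering the sites, with every $H_{a,N}$. This is the hypothesis of $(*)$ for the second family. Its conclusion for $N=0$ is
\[
\sum_{m,l}[s_m(u),s_l(v)]\,\partial_u^{\,n-m}\partial_v^{\,n-l}=0\quad\text{on }W_0^0.
\]
Finally, take $W=\cA_n/\sum_{i,j}\cA_n(h_i-h_j)$ and apply each commutator to the class of $1$, which lies in $W^0_0$.
\end{proof}

\section{Elliptic Gaudin model and elliptic quantum group}

We now recover the statements of \cite{RST} in their original form. Felder's quantum $R$-matrix is
\[
R(x;\lambda)=\frac{\theta(x+\hbar)}{\theta(x)}\sum_iE_{ii}\otimes E_{ii}
+\sum_{i\ne j}\Big(\frac{\theta(\lambda_{ij}+\hbar)}{\theta(\lambda_{ij})}E_{ii}\otimes E_{jj}
+\frac{\theta(x-\lambda_{ij})\theta(\hbar)}{\theta(x)\theta(-\lambda_{ij})}E_{ij}\otimes E_{ji}\Big).
\]
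A \emph{quantum $L$-operator} over a $\mathbb C[[\hbar]]$-algebra $\mathfrak R$ with commuting elements $h_k$ is a matrix $L(u;\lambda)$ that commutes with all $E_{kk}+h_k$ and satisfies
\begin{multline}\label{RLL}
R(u-v;\lambda)\,L^{(1)}(u;\lambda+\hbar E^{(2)})\,L^{(2)}(v;\lambda)\\
=L^{(2)}(v;\lambda+\hbar E^{(1)})\,L^{(1)}(u;\lambda)\,R(u-v;\lambda+\hbar h).
\end{multline}
Here $E=(E_{11},\dots,E_{nn})$, and shifts are defined by Taylor expansion.

\subsection{Elliptic Gaudin model and half-currents}\label{s:gaudin}

Regard the second factor of $r$ as an element of the Lie algebra $\gln$, with basis $e_{ij}$.

\begin{corollary}\label{cor}
The functions $s_m(u)$ commute with the Cartan elements, and with each other modulo $\cA_n\mathfrak h$, in each of the following cases.
\begin{enumerate}
\item $\cL$ is the degeneration of a quantum $L$-operator $L=1+\hbar\cL+o(\hbar)$, and $\mathfrak R_0=\mathfrak R/\hbar\mathfrak R$.
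\item $\cL(u)=\sum_a(\mathrm{id}\otimes\Pi_a)\,r(u-v_a)$ is the Gaudin $L$-operator of arbitrary representations $\Pi_a$ of $\gln$ placed at points $v_a\in\mathbb C$.
\item $\cL$ is the matrix of half-currents of any homomorphism $\rho\colon U(\gln[z,z^{-1}])\to\mathfrak R_0$, namely
\[
\cL(u)=\sum_{p\ge0}\frac{(-1)^p}{p!}\,(\mathrm{id}\otimes\rho)\Big(z^p\,\frac{d^pr(u)}{du^p}\Big),\qquad h_k=\rho(e_{kk}).
\]
Identities between products of these infinite sums are understood degree by degree in $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it suffices to check \eqref{rLL}; the weight condition is clear. In case~1 we have $R=1+\hbar r+o(\hbar)$, and \eqref{rLL} is the term of order $\hbar^2$ in \eqref{RLL}.

In its third factor, \eqref{CDYBE} uses only the Lie bracket of $\gln$. So it holds in any representation of that factor. This gives case~2 by additivity.

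In case~3, substitute $u_3=tz$ in \eqref{CDYBE}, where $t$ is a central variable with $t^K=0$, and apply $\rho$. We see that $\cL$, with its $p$-th term multiplied by $t^p$, is a classical $L$-operator over $\mathfrak R_0[t]/(t^K)$. It is a finite sum, meromorphic in $u$. Theorem~\ref{main} gives the assertion in all degrees below $K$, and $K$ is arbitrary.
\end{proof}

Case~1 is the theorem of \cite[Subsection~3.1]{RST}. Cases~2 and~3 are, respectively, the proposition and the conjecture of \cite[Subsection~3.2]{RST}.

\subsection{Transfer matrices of the elliptic quantum group}\label{s:quantum}

In \cite{RST} the Gaudin theorem is deduced from the following statement. The proof below is the fusion argument, with exterior powers taken as quotients as in Felder and Varchenko~\cite{FV}, and we claim no new idea for it. It quotes the dynamical Yang--Baxter equation \cite{F1,F2}, which says that $R(u-z;\lambda)$ is a quantum $L$-operator over $\End V$ with Cartan elements $E_{kk}$.

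Let $A_m$ be the antisymmetrizing projector on $V^{\otimes m}$. Put $L_D(u)=e^{-\hbar\wh D_\lambda}L(u;\lambda)$ and $\mathfrak A_n=\mathbb A_n[e^{\pm\hbar\partial_\lambda}]\otimes\mathfrak R$.

\begin{theorem}[\cite{FV,RST}]\label{quantum}
For a quantum $L$-operator, the functions
\[
t_m(u)=\tr\big(A_mL_D^{(1)}(u)L_D^{(2)}(u+\hbar)\cdots L_D^{(m)}(u+(m-1)\hbar)\big)
\]
commute with the $h_k$, and $[t_m(u),t_l(v)]=0$ modulo $\mathfrak A_n\mathfrak h$.
\end{theorem}

\begin{proof}
The first claim follows in the same way as \eqref{hQ}. Let $N=m+l$ and $\lambda_{>a}=\lambda+\hbar\sum_{b>a}E^{(b)}$. For $\mathbf u=(u_1,\dots,u_N)$ put
\[
T(\mathbf u)=L^{(1)}(u_1;\lambda_{>1})\cdots L^{(N)}(u_N;\lambda_{>N}),\qquad
B_a(\mathbf u)=(PR)^{(a,a+1)}(u_a-u_{a+1};\lambda_{>a+1}).
\]
Let $\sigma_a$ exchange $u_a$ and $u_{a+1}$. Then
\begin{equation}\label{BT}
B_a(\mathbf u)\,T(\mathbf u)=T(\sigma_a\mathbf u)\,B_a(\mathbf u)\quad\bmod\ \mathfrak A_n\mathfrak h.
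\end{equation}
Indeed, $B_a$ commutes with the first $a-1$ factors of $T$. It passes the next two by \eqref{RLL}, acquiring the shift $\hbar h$. It then commutes with the remaining factors by the weight condition, and at the right end the shift can be dropped. The dynamical Yang--Baxter equation and the weight condition say that the $B_a$ satisfy the braid relations, with the spectral parameters permuted along the way.

Now take $\mathbf u=(u,\dots,u+(m-1)\hbar,\,v,\dots,v+(l-1)\hbar)$, and let $\mathbf u'$ have the two blocks exchanged. The matrix $R(-\hbar;\lambda)$ is an invertible diagonal matrix times $1-P$. Therefore
\[
J:=\ker(A_m\otimes A_l)=\sum_{a\ne m}\ker\big(1-P^{(a,a+1)}\big)=\sum_{a\ne m}\ker B_a(\mathbf u).
\]
By \eqref{BT}, $T(\mathbf u)$ preserves $J$ modulo $\mathfrak A_n\mathfrak h$. Moving all shift operators to the left, we get
\begin{equation}\label{tt}
t_m(u)t_l(v)=\sum_\nu e^{-\hbar\nu\cdot\partial_\lambda}\,\tr_{(V^{\otimes N}/J)[\nu]}T(\mathbf u)\quad\bmod\ \mathfrak A_n\mathfrak h,
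\end{equation}
where the trace is that of the diagonal block of weight $\nu$. The same formula, with $\mathbf u'$ and $J'=\ker(A_l\otimes A_m)$, gives $t_l(v)t_m(u)$.

Let $B$ be the product of the $B_a$ along a reduced word for the exchange of blocks. Its factors have arguments in $u-v+\hbar\mathbb Z$, so it is invertible. For $a\ne m$ the exchange carries the positions $a,a+1$ to adjacent positions $a',a'+1$. Any two reduced words of a permutation are related by braid moves, so $B_{a'}(\mathbf u')B=B'B_a(\mathbf u)$, where $B'$ is the same invertible product formed for $\sigma_a\mathbf u$. Thus $B$ maps $\ker B_a(\mathbf u)$ onto $\ker B_{a'}(\mathbf u')$, and hence $J$ onto $J'$.

The induced isomorphism of the quotients preserves weights, and by \eqref{BT} it intertwines $T(\mathbf u)$ and $T(\mathbf u')$. Its entries are scalar functions, which commute with the entries of $T$. So the traces in \eqref{tt} agree for $\mathbf u$ and $\mathbf u'$.
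\end{proof}

\section{Conclusion}

The commutativity of the elliptic characteristic polynomial follows from that of the quadratic Hamiltonians, once vector sites may be added freely. The reduction consists of the recursion \eqref{rec} and the comparison of \eqref{resn} with \eqref{resd}. Apart from the classical dynamical Yang--Baxter equation, it uses only properties of the $r$-matrix that are visible in its definition. In particular, the question of whether a classical $L$-operator can be quantized plays no role.

The periodicity of $\theta$ is never used directly, so the proof also covers the dynamical trigonometric and rational degenerations. Taking $r(x)=P/x$, $\theta(x)=x$ and $\Delta=1$, and omitting $\wh D_\lambda$ and the weight conditions, gives a proof of Talalaev's theorem~\cite{T} that does not pass through the Yangian.

\begin{thebibliography}{99}

\bibitem{ChF} A.~Chervov, G.~Falqui, Manin matrices and Talalaev's formula, arXiv:0711.2236.

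\bibitem{CM} A.~Chervov, A.~Molev, On higher order Sugawara operators, arXiv:0808.1947.

\bibitem{CT} A.~Chervov, D.~Talalaev, Universal $G$-oper and Gaudin eigenproblem, arXiv:hep-th/0409007.

\bibitem{FFR} B.~Feigin, E.~Frenkel, N.~Reshetikhin, Gaudin model, Bethe ansatz and critical level, \emph{Comm. Math. Phys.} \textbf{166} (1994), 27--62, arXiv:hep-th/9402022.

\bibitem{FRU} B.~Feigin, L.~Rybnikov, F.~Uvarov, Gaudin model and Deligne's category, arXiv:2304.04501.

\bibitem{F1} G.~Felder, Conformal field theory and integrable systems associated to elliptic curves, in \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 1247--1255.

\bibitem{F2} G.~Felder, Elliptic quantum groups, in \emph{XIth International Congress of Mathematical Physics (Paris, 1994)}, International Press, 1995, 211--218.

\bibitem{FV} G.~Felder, A.~Varchenko, Elliptic quantum groups and Ruijsenaars models, \emph{J. Statist. Phys.} \textbf{89} (1997), 963--980, arXiv:q-alg/9704005.

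\bibitem{MN} J.\,M.~Maillet, G.~Niccoli, Complete spectrum of quantum integrable lattice models associated to $Y(\mathfrak{gl}(n))$ by separation of variables, arXiv:1810.11885.

\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, Gaudin Hamiltonians generate the Bethe algebra of a tensor power of vector representation of $\mathfrak{gl}_N$, arXiv:0904.2131.

\bibitem{RST} V.~Rubtsov, A.~Silantyev, D.~Talalaev, Manin matrices, quantum elliptic commutative families and characteristic polynomial of elliptic Gaudin model, \emph{SIGMA} \textbf{5} (2009), 110, 22~pages.

\bibitem{Ryb} L.~Rybnikov, Uniqueness of higher Gaudin hamiltonians, arXiv:math/0608588.

\bibitem{T} D.~Talalaev, Quantization of the Gaudin system, arXiv:hep-th/0404153.

\bibitem{TV} V.~Tarasov, A.~Varchenko, Small elliptic quantum group $e_{\tau,\gamma}(\mathfrak{sl}_N)$, \emph{Mosc. Math. J.} \textbf{1} (2001), 243--286.

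\bibitem{ThV} D.~Thompson, A.~Varchenko, Dynamical elliptic Bethe algebra, KZB eigenfunctions, and theta-polynomials, arXiv:1810.09001.

\end{thebibliography}

\end{document}
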